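# A short greedy proof of the ring coloring theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maffray, Penev and Vušković proved that the chromatic number of a ring equals the maximum chromatic number of a hyperhole in it. We give a self-contained proof of about one page. We go around the ring once, coloring its cliques greedily from the two ends of the palette alternately. If the last clique conflicts with the first, tracing the conflict backwards produces a hyperhole with too many vertices. The same argument gives an optimal coloring of an $n$-vertex ring in $O(n^2)$ time, improving on $O(n^6)$.

## 1. Introduction

Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $\chi$ and $\omega$ for the chromatic and clique numbers.

Let $k\ge 4$. A graph $R$ is a *$k$-ring* if its vertex set can be partitioned into nonempty sets $X_1,\dots,X_k$ (indices modulo $k$), each with an ordering $X_i=\{u_i^1,\dots,u_i^{|X_i|}\}$, such that
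$$
X_i\subseteq N[u_i^{|X_i|}]\subseteq\dots\subseteq N[u_i^1]=X_{i-1}\cup X_i\cup X_{i+1}.
$$
We call the sets $X_i$ *bags*. A *$k$-hyperhole* is a $k$-ring in which any two vertices in consecutive bags are adjacent. A hyperhole *in* $R$ is an induced subgraph of $R$ that is a hyperhole.

**Theorem 1** (Maffray, Penev and Vušković [4, Theorem 1.2]). *For every $k\ge4$ and every $k$-ring $R$,*
$$
\chi(R)=\max\{\chi(H): H\text{ is a $k$-hyperhole in }R\}.
$$

### Previous work

Rings are a basic class in the decomposition theorems of Boncompagni, Penev and Vušković [1], who left the complexity of coloring them open. For a $k$-hyperhole $H$, the formula
$$
\chi(H)=\max\left\{\omega(H),\left\lceil \frac{|V(H)|}{\lfloor k/2\rfloor}\right\rceil\right\} \tag{1}
$$
was already known; see Narayanan and Shende [5].

To my knowledge, the proof in [4] is the only previous proof of Theorem 1. For odd $k$ it uses induction on the number of vertices. It deletes a vertex and makes a coloring of the rest "unimprovable" by Kempe changes. It then removes a color class, strips simplicial vertices, and rebuilds the hyperhole supplied by induction into a larger one [4, Lemmas 3.3–3.5]. The central lemma takes several pages and five claims. The proof also relies on (1), on the structure of holes in rings, and on properties of chordal graphs. The same paper colors rings optimally in $O(n^6)$ time and computes their chromatic number in $O(n^3)$ time [4, Theorems 4.3 and 5.2].

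More recently, Wang and Wu [6] gave explicit colorings with $\lceil k\omega/(k-1)\rceil$ colors for a class containing the $k$-rings, for odd $k\ge7$. This bound does not determine the chromatic number of an individual ring.

### What is new

We prove the following statement directly. Theorem 1 follows from it in a few lines.

**Theorem 2.** *Let $R$ be a $k$-ring and let $r\ge\omega(R)$ be an integer. Then either the greedy procedure of Section 2 properly colors $R$ with colors $1,\dots,r$, or $k$ is odd and there is a $k$-hyperhole in $R$ with more than $r\lfloor k/2\rfloor$ vertices.*

The proof uses only the definitions. It needs no recoloring and no induction on the graph, and it treats even and odd $k$ together. Formula (1) becomes a consequence rather than an ingredient. We also obtain an $O(n^2)$ coloring algorithm (Section 4).

Some of the ideas have precedents. Using opposite ends of the palette on alternate bags is the standard way to color even hyperholes and even rings; see [5] and [4, Lemma 3.2]. Colorings that move gradually towards a target along a chain of cliques appear in [6, Section 3] and [3, Lemma 3.1]. Splitting the colors at a threshold is the idea behind the zero–one principle for sorting networks [2, Section 5.3.4].

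## 2. The proof

For $v\in X_i$, let $I(v)$ be the initial segment of $X_i$ up to and including $v$. By definition, the bags are cliques, and every edge lies within a bag or joins two consecutive bags. Moreover:

> **(A)** If $u$ and $v$ are adjacent vertices in consecutive bags, then $I(u)\cup I(v)$ is a clique.

Indeed, let $u'\in I(u)$ and $v'\in I(v)$. Then $v\in N[u]\subseteq N[u']$, and hence $u'\in N[v]\subseteq N[v']$.

### The greedy procedure

Let $r\ge\omega(R)$. For $v\in X_i$ with $2\le i\le k$, put
$$
K(v)=I(v)\cup\bigl(N(v)\cap X_{i-1}\bigr).
$$
This is a clique, by (A) applied to $v$ and its last neighbor in $X_{i-1}$. Define $\varphi:V(R)\to\{1,\dots,r\}$ as follows.

1. Color the vertices of $X_1$, in order, with $1,2,\dots,|X_1|$.
2. For $i=2,\dots,k$, color the vertices $v$ of $X_i$ in order. Among the colors not used on $K(v)\setminus\{v\}$, give $v$ the **largest** if $k-i$ is even, and the **smallest** if $k-i$ is odd.

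The procedure never runs out of colors, because $X_1$ and all the sets $K(v)$ have at most $r$ vertices. By construction, only an edge between $X_k$ and $X_1$ can have both ends of the same color.

### Proof of Theorem 2

Suppose that $\varphi$ is not proper. Then there are adjacent vertices $v_k\in X_k$ and $w\in X_1$ with the same color $c$. Note that $w=u_1^c$. Call the colors $1,\dots,c$ *small* and the colors $c+1,\dots,r$ *large*. For $1\le i\le k$, let
$$
P_i=\begin{cases}\text{the set of large colors}&\text{if $k-i$ is even,}\\ \text{the set of small colors}&\text{if $k-i$ is odd.}\end{cases}
$$
For $2\le i\le k$, the sets $P_{i-1}$ and $P_i$ are complementary, and a vertex of $X_i$ takes a color from $P_i$ whenever it can. That is:

> **(B)** If $2\le i\le k$, $v\in X_i$ and $\varphi(v)\notin P_i$, then every color of $P_i$ appears on $K(v)$.

For $1\le i\le k$, call a vertex $v\in X_i$ *bad* if $\varphi(v)\notin P_i$ and some color of $P_i$ does not appear on $I(v)$.

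**The vertex $v_k$ is bad.** Its color $c$ is not in $P_k$. By (A), $I(v_k)\cup I(w)$ is a clique, so $|I(v_k)|\le r-c=|P_k|$. Since one vertex of $I(v_k)$ has a color outside $P_k$, some color of $P_k$ does not appear on $I(v_k)$.

**Tracing backwards.** Suppose that $2\le i\le k$ and $v_i\in X_i$ is bad. By (B), every color of $P_i$ missing from $I(v_i)$ appears on $N(v_i)\cap X_{i-1}$, and there is at least one such color. Let $v_{i-1}$ be the *last* neighbor of $v_i$ in $X_{i-1}$ whose color is in $P_i$. By this choice,
$$
\text{every color of $P_i$ appears on } I(v_{i-1})\cup I(v_i). \tag{2}
$$
The vertex $v_{i-1}$ is also bad. Its color is in $P_i$, and so not in $P_{i-1}$. The color $\varphi(v_i)$ is in $P_{i-1}$, and it does not appear on $I(v_{i-1})$ because $I(v_{i-1})\subseteq K(v_i)\setminus\{v_i\}$.

We thus obtain a path $v_k,v_{k-1},\dots,v_1$ of bad vertices $v_i\in X_i$ such that (2) holds for $2\le i\le k$.

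**Closing the cycle.** If $k$ were even, $P_1$ would be the set of small colors. But a vertex of $X_1$ with a large color is preceded in $X_1$ by all the small colors, so $v_1$ would not be bad. Hence $k$ is odd, say $k=2m+1$, and $v_1$ has a small color. Therefore $v_1\in I(w)$, and $v_1$ is adjacent to $v_k$ by (A). Applying (A) to each edge of the cycle $v_1v_2\dots v_kv_1$, we see that the sets $Y_i=I(v_i)$ are the bags of a $k$-hyperhole $H$ in $R$.

**Counting.** By (2), every small color appears on each of the $m$ disjoint sets
$$
Y_1\cup Y_2,\quad Y_3\cup Y_4,\quad\dots,\quad Y_{k-2}\cup Y_{k-1},
$$
and every large color appears on each of the $m$ disjoint sets
$$
Y_2\cup Y_3,\quad Y_4\cup Y_5,\quad\dots,\quad Y_{k-1}\cup Y_k.
$$
The small color $c$ appears once more, on $v_k\in Y_k$. Hence $|V(H)|\ge mr+1$. ∎

### Proof of Theorem 1

Let $Q$ be a maximum clique of $R$. The set $Q\cup\{u_1^1,\dots,u_k^1\}$ induces a $k$-hyperhole. Indeed, it meets every bag, and any two of its vertices in consecutive bags are adjacent, since either both lie in $Q$ or one is first in its bag.

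So the maximum $r$ of $\chi(H)$ over the $k$-hyperholes $H$ in $R$ exists, and $\omega(R)\le r\le\chi(R)$. A stable set of a $k$-hyperhole has at most one vertex in the union of any two consecutive bags, and hence at most $\lfloor k/2\rfloor$ vertices. Thus every $k$-hyperhole in $R$, being $r$-colorable, has at most $r\lfloor k/2\rfloor$ vertices. Theorem 2 now gives $\chi(R)\le r$. ∎

## 3. An example

Take five bags of size three, with $u_i^p$ adjacent to $u_{i+1}^q$ exactly when $p+q\le4$. This ring has $\omega=4$. The procedure assigns the following colors.

| | $X_1$ | $X_2$ (smallest) | $X_3$ (largest) | $X_4$ (smallest) | $X_5$ (largest) |
|---|---|---|---|---|---|
| $r=4$ | 1, 2, 3 | 4, 3, 2 | 1, 2, 3 | 4, 3, 2 | 1, 2, 3 |
| $r=5$ | 1, 2, 3 | 4, 3, 2 | 5, 2, 3 | 1, 3, 2 | 5, 4, 3 |

For $r=4$, both ends of the edge $u_5^1u_1^1$ have color $1$. Tracing backwards gives the path $u_5^1,u_4^3,u_3^1,u_2^3,u_1^1$, and so a hyperhole with $9>2\cdot4$ vertices. For $r=5$ the coloring is proper. Hence $\chi=5$.

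## 4. Consequences

Theorem 2 also gives the explicit formula of [4, Corollary 1.3]. When $R$ is a hyperhole, this formula is (1).

**Corollary 3.** *Let $R$ be a $k$-ring, and let $h$ be the maximum number of vertices of a $k$-hyperhole in $R$. Then*
$$
\chi(R)=\max\left\{\omega(R),\left\lceil\frac{h}{\lfloor k/2\rfloor}\right\rceil\right\}.
$$
*For an integer $r\ge\omega(R)$, the greedy procedure with $r$ colors gives a proper coloring if and only if $r\ge\chi(R)$.*

*Proof.* Let $r_0$ be the right-hand side. The bound on stable sets in hyperholes gives $\chi(R)\ge r_0$. By Theorem 2, the procedure gives a proper coloring for every $r\ge r_0$. Thus $\chi(R)=r_0$, and the second assertion follows. ∎

The next corollary uses one outside result, only to find the bags: the bags of an $n$-vertex ring, in cyclic order, can be computed in $O(n^2)$ time [1, Lemma 8.14].

**Corollary 4.** *An optimal coloring of an $n$-vertex ring can be found in $O(n^2)$ time. If the ordered bags are given, together with the numbers $d(v)=|N(v)\cap X_{i-1}|$ for all $i$ and all $v\in X_i$, then $O(n\log^2 n)$ time suffices.*

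*Proof.* Once the bags are known, sorting each by nonincreasing degree gives a valid ordering. So the ordered bags and the numbers $d(v)$ can be found in $O(n^2)$ time, and it suffices to prove the second assertion.

By (A), the neighbors of $v\in X_i$ in $X_{i-1}$ are the first $d(v)$ vertices of that bag, and they form a clique with $I(v)$. Since $k\ge4$, every clique lies in two consecutive bags, and hence in a clique of this form. Thus $\omega(R)=\max_v\bigl(|I(v)|+d(v)\bigr)$, which can be computed in $O(n)$ time.

To run the procedure for a given $r$ with $\omega(R)\le r\le n$, keep the available colors in a balanced search tree, initially containing $1,\dots,r$. Delete each color when it is assigned. After coloring $v\in X_i$ with $i\ge2$, reinsert the colors of the vertices $u_{i-1}^j$ with $d'<j\le d(v)$. Here $d'$ is the value of $d$ at the next vertex of $X_i$, or $0$ if $v$ is last in $X_i$.

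The colors on $K(v)$ are distinct, so after this update the tree contains exactly the colors available to the next vertex to be colored. Each vertex accounts for one deletion and at most one reinsertion, so the run takes $O(n\log n)$ time.

The result is improper exactly when some $u_k^j$ has a color $c\le|X_1|$ with $j\le d(u_1^c)$. This can be tested in $O(n)$ time. By Corollary 3, binary search over $r\in\{\omega(R),\dots,n\}$ finds $\chi(R)$ and an optimal coloring in $O(\log n)$ runs. ∎
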